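\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
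\title{Minimal Laurent polynomials in three variables are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mutation is a special volume-preserving change of variables in a Laurent polynomial. In two variables, any two Laurent polynomials related by a volume-preserving change of variables are related by mutations. We show that in every dimension $n\geq 3$ this fails even up to a finite ambiguity. We construct infinitely many Laurent polynomials which are the same function written in different coordinates, and whose Newton polytopes are mutation-equivalent Fano polytopes, but which cannot be mutated onto any finite list of polytopes. Thus the finiteness of minimal polygons proved by Kasprzyk, Nill, and Prince has no analogue for general Laurent polynomials in three or more variables. The obstruction comes from a line in characteristic three.
\end{abstract}
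\maketitle

%-------------------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%-------------------------------------------------------------------------------
\subsection{The view from mirror symmetry}\label{subsec:intro_mirror}
%-------------------------------------------------------------------------------
Let $N$ be a lattice of rank $n$, with dual lattice $M$. A primitive vector $w\in M$ and a non-zero Laurent polynomial $h\in\C[w^\perp\cap N]$ define an automorphism $t^v\mapsto t^vh^{w(v)}$ of the field $\C(N)$. If the image $g$ of $f\in\C[N]$ is again a Laurent polynomial, then $g$ is a \emph{mutation} of $f$~\cite{ACGK12}. Two Laurent polynomials are \emph{mutation-equivalent} if they are joined by a sequence of mutations and automorphisms of the variety $(\C^\times)^n$. A mutation of $f$ induces a combinatorial mutation of the Newton polytope $\Newt f$. This polytope is \emph{Fano} if its vertices are primitive and the origin lies in its interior.

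Mutations preserve the form $\Omega=\dlog t_1\wedge\cdots\wedge\dlog t_n$. We say that $f$ and $g$ are \emph{birationally equivalent} if $g=f\circ\psi$ for some birational self-map $\psi$ of the torus with $\psi^*\Omega=\pm\Omega$. In that case $f$ and $g$ describe one Landau--Ginzburg model in two systems of coordinates. Their general fibres are birational, and their classical periods agree (Lemma~\ref{lem:period}).

The programme to classify Fano varieties by mirror symmetry counts Landau--Ginzburg models by counting mutation classes~\cite{ACC16,CKPT21,KNP17}. It therefore depends on how far the two equivalence relations are from each other. For $n=2$ they coincide. This follows from a factorisation theorem of Hacking and Keating~\cite[Proposition~3.27]{HK22}, which refines a theorem of Blanc~\cite{Bla13}. Lutz~\cite{Lut24} used that theorem to reprove the classification of $T$-polygons by Kasprzyk, Nill, and Prince~\cite{KNP17}; see~\cite{Cor23} for polygons with residual singularities. In higher dimensions, mutation-equivalence has been established within several families of examples~\cite{ACGK12,Pri20}. One might hope that in general a birational class splits into only finitely many mutation classes. Our main result is that this is false from $n=3$ onwards.

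\begin{thm}\label{thm:main}
Let $n\geq 3$. There is a sequence $f_1,f_2,\ldots$ of Laurent polynomials in $n$ variables, with rational coefficients, such that:
\begin{enumerate}
\item\label{item:birational} the $f_k$ are pairwise birationally equivalent;
\item\label{item:polytopes} their Newton polytopes are pairwise mutation-equivalent Fano polytopes;
\item\label{item:unbounded} $\min\{\Vol(\Newt g)\mid g\text{ is mutation-equivalent to }f_k\}\to\infty$ as $k\to\infty$.
\end{enumerate}
In particular, the $f_k$ lie in infinitely many mutation classes.
\end{thm}

By~\eqref{item:polytopes} and~\cite{ACGK12,Ilt12}, the toric Fano varieties attached to the $f_k$ have the same Hilbert series and are deformation-equivalent. So neither the period, nor the general fibre, nor the mutation class of the Newton polytope determines a Laurent polynomial up to finitely many mutation classes, and neither do all three together.

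\begin{remark}\label{rem:scope}
Two cases are not settled here. The $f_k$ are general members of large linear systems, and are not rigid in the sense of~\cite{CKPT21}. Hence Theorem~\ref{thm:main} does not decide whether the mirrors of a smooth Fano variety lie in finitely many mutation classes. By~\eqref{item:polytopes}, it also does not decide the corresponding question for three-dimensional polytopes without coefficients.
\end{remark}

%-------------------------------------------------------------------------------
\subsection{The view from cluster varieties}\label{subsec:intro_cluster}
%-------------------------------------------------------------------------------
Following Gross, Hacking, and Keel~\cite{GHK15} and Corti~\cite{Cor23}, regard $f$ as a regular function on a log Calabi--Yau variety, and its Laurent expansions as the restrictions of $f$ to torus charts. These charts are the vertices of a graph $\cG(f)$ whose edges are the mutations (Definition~\ref{defn:graph}). Theorem~\ref{thm:main} gives:

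\begin{cor}\label{cor:graph}
For every $n\geq 3$ there is a Laurent polynomial $f$ in $n$ variables such that $\cG(f)$ has infinitely many connected components, even modulo the birational maps that preserve $f$ and $\pm\Omega$.
\end{cor}

The closest earlier result is due to Zhou~\cite{Zho20}. She used the Donaldson--Thomas transformation of the Markov quiver to find a cluster variety with two inequivalent cluster structures. The map in~\S\ref{sec:markov} is a three-dimensional variant of that transformation, and the idea of using it is hers. Loginov and Zhang~\cite{LoZ24} showed that for $n\geq 4$ the group of volume-preserving birational maps is not generated by pseudo-regularisable elements. Their result concerns the whole group, and not the charts on which a given function is regular.

Two further ingredients are needed for Theorem~\ref{thm:main}. The first is an invariant that survives mutation with an \emph{arbitrary} factor $h$, and not only with the exchange binomials of a quiver (\S\ref{sec:invariant}). The second is a way to make infinitely many copies of the Markov quiver without raising the dimension. For this we place a Kronecker quiver on the same torus (\S\ref{sec:construction}).

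%-------------------------------------------------------------------------------
\subsection{The view from the geometry of numbers}\label{subsec:intro_numbers}
%-------------------------------------------------------------------------------
Up to the action of $GL_n(\Z)$, only finitely many $n$-dimensional lattice polytopes of bounded volume contain the origin~\cite{LZ91}. Classification up to mutation therefore becomes a finite search once every class is known to have a representative of bounded volume. Kasprzyk, Nill, and Prince obtain such a bound for polygons. They call a Fano polygon minimal if no mutation lowers its volume, and they prove that only finitely many minimal polygons have a given singularity content~\cite{KNP17}.

In the same way, call a Laurent polynomial \emph{minimal} if no mutation lowers the volume of its Newton polytope. Choosing a representative of least volume in the class of each $f_k$, we obtain:

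\begin{cor}\label{cor:minimal}
For every $n\geq 3$ there is a birational class of Laurent polynomials in $n$ variables whose minimal members have Fano Newton polytopes of unbounded volume.
\end{cor}

\noindent
Since Theorem~\ref{thm:main}\eqref{item:unbounded} bounds the volume from below on an entire mutation class, no other definition of minimality can restore finiteness.

%-------------------------------------------------------------------------------
\section{Mutation of Laurent polynomials}\label{sec:mutation}
%-------------------------------------------------------------------------------
We keep the function fixed and vary the coordinates. Let $K=\C(N)$, with its form $\Omega$.

%-------------------------------------------------------------------------------
\subsection{Mutation of charts}\label{subsec:charts}
%-------------------------------------------------------------------------------
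\begin{definition}
A \emph{chart} is a subgroup $\Lambda\subset K^\times$ generated by $\C^\times$ and by elements $t_1,\ldots,t_n$ such that $K=\C(t_1,\ldots,t_n)$ and $\dlog t_1\wedge\cdots\wedge\dlog t_n=\pm\Omega$. We call $t_1,\ldots,t_n$ a \emph{basis} of $\Lambda$, call the elements of $\Lambda$ \emph{monomials}, and write $\C[\Lambda]:=\C[t_1^{\pm1},\ldots,t_n^{\pm1}]$.
\end{definition}

Let $w\colon\Lambda/\C^\times\to\Z$ be a surjective homomorphism, and let $h\neq0$ be a sum of monomials in $\ker w$. The \emph{mutation} of $\Lambda$ by $(w,h)$ is the chart
$$\Lambda':=\{mh^{-w(m)}\mid m\in\Lambda\}.$$
Then $\Lambda$ is in turn a mutation of $\Lambda'$.

\begin{definition}\label{defn:graph}
Let $f\in K$. An \emph{$f$-chart} is a chart $\Lambda$ with $f\in\C[\Lambda]$. The graph $\cG(f)$ has the $f$-charts as vertices, and two are joined if one is a mutation of the other.
\end{definition}

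Expanding $f$ in a basis of an $f$-chart $\Lambda$ gives a Laurent polynomial $f_\Lambda$, well-defined up to an automorphism of $(\C^\times)^n$. All the $f_\Lambda$ are birationally equivalent. The Laurent polynomials mutation-equivalent to $f_\Lambda$ are exactly the $f_{\Lambda'}$ with $\Lambda'$ in the same component of $\cG(f)$ as $\Lambda$.

\begin{lemma}\label{lem:period}
The constant term of $f_\Lambda^j$, for $j\geq0$, does not depend on the $f$-chart $\Lambda$.
\end{lemma}

\begin{proof}
The birational map from the torus of $\Lambda$ to the torus of another $f$-chart is an open embedding away from the zeros of some non-zero Laurent polynomial. Choose a real torus $\gamma=\{|t_i|=r_i\}$ on which one term of that polynomial dominates the sum of the others. Then $\gamma$ is an $n$-cycle in both tori, and $\int_\gamma\Omega\neq0$. Each torus has $H_n\cong\Z$, so in each the constant term equals $\int_\gamma f^j\Omega\big/\int_\gamma\Omega$.
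\end{proof}

%-------------------------------------------------------------------------------
\subsection{Mutation and valuations}\label{subsec:valuations}
%-------------------------------------------------------------------------------
Valuations of $K$ are real-valued and trivial on $\C$. A valuation $\nu$ is \emph{monomial} for $\Lambda$ if its value on each non-zero $h\in\C[\Lambda]$ is the least value of a term of $h$. The sum of the terms of least value is the \emph{initial form} $\init(h)$. We extend initial forms multiplicatively to $K^\times$.

If the initial forms of a basis of another chart $\Lambda'$ are algebraically independent, then terms of equal value cannot cancel, and so $\nu$ is monomial for $\Lambda'$. This applies to the mutation by $(w,h)$, since the initial forms then give the mutation by $(w,\init(h))$. Hence:

\begin{lemma}\label{lem:monomial}
A valuation that is monomial for $\Lambda$ is monomial for every mutation of $\Lambda$.
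\end{lemma}

By a \emph{divisor} $E$ of $K$ we mean a prime divisor on a smooth model of $K$. We use the following standard description of the log canonical places of a toric pair; see~\cite[\S1]{GHK15}.

\begin{lemma}\label{lem:lc_places}
Let $\Lambda$ be a chart and let $E$ be a divisor of $K$. Then $\ord_E\Omega\geq-1$, with equality if and only if $\ord_E$ is monomial for $\Lambda$.
\end{lemma}

%-------------------------------------------------------------------------------
\section{An invariant of charts}\label{sec:invariant}
%-------------------------------------------------------------------------------
The invariant records whether a certain line remains inside a two-dimensional torus attached to the chart. A mutation of a two-dimensional torus removes only curves on which some primitive character is constant. A parity condition will ensure that our line is never such a curve. The use of parity is in the spirit of the sublattice invariant by which~\cite{KNP17} separates $\mathbb{F}_1$ from $\Proj^1\times\Proj^1$.

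%-------------------------------------------------------------------------------
\subsection{A line in characteristic three}\label{subsec:line}
%-------------------------------------------------------------------------------
Fix an extension of the $3$-adic valuation to $\C$, and let $\Bbbk$ be its residue field. A non-zero $F\in\C[x,y]$ can be scaled to have integral coefficients, at least one of which is a unit. Its reduction $\overline{F}\in\Bbbk[x,y]$ is well-defined and multiplicative up to $\Bbbk^\times$. Let $\ell$ be the line $1+x+y=0$ over $\Bbbk$.

\begin{definition}
Let $\Gamma\subset\C(x,y)^\times$ be the subgroup generated by $\C^\times$ and by those irreducible polynomials $F$ for which $\overline{F}$ does not vanish identically on $\ell$.
\end{definition}

Membership of $\Gamma$ is read off from the irreducible factors of a rational function in lowest terms. In particular, $\psi^2\in\Gamma$ implies $\psi\in\Gamma$. Reduction followed by restriction to $\ell$ defines a homomorphism $\rho\colon\Gamma\to\Bbbk(\ell)^\times/\Bbbk^\times$.

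\begin{lemma}\label{lem:line}
Suppose that $\eta\in\Gamma$ has the form $x^iy^j\psi^2$, where $\psi\in\C(x,y)^\times$ and $i,j$ are not both even. Then $H(\eta)\in\Gamma$ for every non-zero polynomial $H$ in one variable.
\end{lemma}

\begin{proof}
Since $x,y\in\Gamma$, we have $\psi\in\Gamma$ and $\rho(\eta)=x^iy^j\rho(\psi)^2$. This has odd order at one of the points $(0,-1)$ and $(-1,0)$ of $\ell$, so it is not constant. After rescaling $\eta$, write $\eta=F_1/F_2$ with $F_1,F_2\in\Gamma$ polynomials scaled as above. Then $\overline{F}_1$ and $\overline{F}_2$ are linearly independent on $\ell$. For any $\alpha\in\C$, the reduction of $F_1-\alpha F_2$ is a non-trivial linear combination of $\overline{F}_1$ and $\overline{F}_2$. Hence $\eta-\alpha\in\Gamma$, and the lemma follows by factorising $H$.
\end{proof}

%-------------------------------------------------------------------------------
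\subsection{Adapted charts}\label{subsec:adapted}
%-------------------------------------------------------------------------------
Fix a valuation $\nu$ of $K$ with value group isomorphic to $\Z^{n-2}$. Fix also $x,y\in K$ of value zero whose residues are algebraically independent and generate the residue field. We identify that field with $\C(x,y)$.

\begin{definition}\label{defn:adapted}
A chart $\Lambda$ is \emph{even} if each of $x$ and $y$ is the product of a monomial and a square in $K$. It is \emph{adapted} to $(\nu,x,y)$ if $\nu$ is monomial for $\Lambda$ and every monomial of value zero has residue in $\Gamma$.
\end{definition}

\noindent
Call a non-zero $h\in\C[\Lambda]$ \emph{thin} if the Newton polytope of $\init(h)$ has dimension at most one.

\begin{prop}\label{prop:adapted}
Let $\Lambda$ be even and adapted.
\begin{enumerate}
\item\label{item:thin} If $\varphi$ is a product of integer powers of thin elements of $\C[\Lambda]$, and $\nu(\varphi)=0$, then the residue of $\varphi$ lies in $\Gamma$.
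\item\label{item:invariance} Every mutation of $\Lambda$ is adapted.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_0\subset\Lambda/\C^\times$ be the kernel of $\nu$, a saturated sublattice of rank two. Write $x=m_x\psi_x^2$ and $y=m_y\psi_y^2$ with $m_x,m_y\in\Lambda$. Since $\nu(K^\times)=\nu(\Lambda)$, we may assume that all four factors have value zero. The classes of $x$ and $y$ modulo squares in the residue field are independent, so $m_x$ and $m_y$ form a basis of $N_0/2N_0$. It follows that the residue of any monomial $\eta$ that is primitive in $N_0$ satisfies the hypothesis of Lemma~\ref{lem:line}.

The initial form of a thin element is a monomial times $H(\eta)$, for some such $\eta$ and some polynomial $H$. Thus $\init(\varphi)$ is a monomial of value zero times a product of integer powers of elements $H(\eta)$. All these factors have residue in $\Gamma$. This proves~\eqref{item:thin}.

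Let $\Lambda'$ be the mutation of $\Lambda$ by $(w,h)$. By Lemma~\ref{lem:monomial}, $\nu$ is monomial for $\Lambda'$. If $w$ does not vanish on $N_0$, then $\init(h)$ is supported on a coset of the rank-one lattice $N_0\cap\ker w$. So $h$ is thin, and~\eqref{item:thin} applies to every element of $\Lambda'$ of value zero. If $w$ vanishes on $N_0$, then the mutation fixes the monomials in $N_0$. They form a saturated sublattice of rank two in $\Lambda'/\C^\times$, which must be the whole kernel of $\nu$. In both cases $\Lambda'$ is adapted.
\end{proof}

\begin{cor}\label{cor:component}
If every $f$-chart is even, then in each component of $\cG(f)$ either all charts are adapted or none is.
\end{cor}

%-------------------------------------------------------------------------------
\section{A change of variables from the Markov quiver}\label{sec:markov}
%-------------------------------------------------------------------------------
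Put $R:=\C[z_4^{\pm1},\ldots,z_n^{\pm1}]$ and $\Kt:=\C(a,b,c,z_4,\ldots,z_n)$; when $n=3$ there are no $z_i$. The group
$$G:=\{(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in\{\pm1\}^3\mid\varepsilon_1\varepsilon_2\varepsilon_3=1\}$$
acts on $\Kt$ by $(a,b,c)\mapsto(\varepsilon_1a,\varepsilon_2b,\varepsilon_3c)$, fixing the $z_i$. From now on $K:=\Kt^G$, and $N$ is the lattice of exponents of the $G$-invariant monomials.

A \emph{frame} is a triple of generators of $\C(a,b,c)$ that transforms under $G$ in the same way as $(a,b,c)$ and has the same form $\dlog a\wedge\dlog b\wedge\dlog c$, up to sign. The $G$-invariant monomials in a frame and the $z_i$ form a chart of $K$. Everything in this section applies with any frame in place of $(a,b,c)$.

%-------------------------------------------------------------------------------
\subsection{The twisted frame}\label{subsec:twist}
%-------------------------------------------------------------------------------
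Set
$$\theta:=\frac{a^2+b^2+c^2}{ab},\qquad J:=\begin{pmatrix}0&1\\-1&\theta\end{pmatrix},\qquad T:=J+4J^{-1},\qquad\Tb:=J^{-1}+4J.$$
Since $J+J^{-1}=\theta$, these matrices have entries in $\Z[\theta]$. Both $T$ and $\Tb$ have trace $5\theta$ and determinant $\delta:=4\theta^2+9$, and $T\Tb=\delta$.

Let $\lambda$ be a root of $\lambda^2-\theta\lambda+1$, and let
$$q(\alpha,\beta):=\theta\alpha\beta-\alpha^2-\beta^2=-(\alpha-\lambda\beta)(\alpha-\lambda^{-1}\beta),$$
so that $q(a,b)=c^2$. Matrices act on pairs as on column vectors. Applying $J$ multiplies the linear form $\alpha-\lambda^{\pm1}\beta$ by $\lambda^{\pm1}$. Hence, for every polynomial $X$ in $J$,
\begin{equation}\label{eq:norm}
q(Xv)=\det(X)\,q(v).
\end{equation}

\begin{definition}
The \emph{twist} of $(a,b,c)$ is the triple $(A,B,C)$ defined by
$$(a,b)=T^2(A,B),\qquad c=\delta C.$$
\end{definition}

\begin{lemma}\label{lem:frame}
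The twist is a frame, and $\theta=(A^2+B^2+C^2)/AB$. With $x:=a^2/c^2$ and $y:=b^2/c^2$,
\begin{equation}\label{eq:twist}
\frac{A}{C}=\frac{a}{c}\cdot\frac{(x+4y)^2+2x+17y+1}{4(1+x+y)^2+9xy}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:norm} we have $q(A,B)=c^2/\delta^2=C^2$. This is the formula for $\theta$, and it shows that $A,B,C$ generate $\C(a,b,c)$. Differentiating $c^2=q(a,b)$ gives
$$\dlog a\wedge\dlog b\wedge\dlog c=\frac{da\wedge db\wedge d\theta}{2c^2}.$$
Passing to $(A,B,C)$ divides both numerator and denominator by $\delta^2$, so the form is preserved. An element of $G$ sends $\theta$ to $\varepsilon_3\theta$ and $J$ to $\varepsilon_3DJD$, where $D=\operatorname{diag}(\varepsilon_1,\varepsilon_2)$. It therefore fixes $\delta$ and sends $T^2$ to $DT^2D$, so $(A,B,C)$ transforms as required.

Write $J^i(a,b)=(a_{i+1},a_{i+2})$, so that $a_1=a$ and $a_2=b$. By~\eqref{eq:norm}, $a_{i-1}a_{i+1}=a_i^2+c^2$. Since $(A,B)=\delta^{-2}\Tb^2(a,b)$, we have $A/C=(a_{-1}+8a_1+16a_3)/\delta c$. Substituting
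$$a_3=\frac{b^2+c^2}{a},\qquad a_{-1}=\frac{(a^2+c^2)^2+b^2c^2}{ab^2},\qquad\delta=\frac{4(1+x+y)^2+9xy}{xy}$$
gives~\eqref{eq:twist}.
\end{proof}

\begin{remark}
If $4$ is replaced by $1$ in $T$ and $\Tb$, then $\delta=\theta^2$ and the twist becomes the mutation $(a,b,c)=\theta^2(A,B,C)$. Newton polytopes cannot detect this change (Lemma~\ref{lem:polytopes}). Our invariant detects it through the prime $3=4-1$.
\end{remark}

%-------------------------------------------------------------------------------
\subsection{Functions that are Laurent in both frames}\label{subsec:upper}
%-------------------------------------------------------------------------------
Put $a':=(b^2+c^2)/a$, $b':=(a^2+c^2)/b$, and $c':=(a^2+4b^2)/c$. Define
$$U_a:=R[a,a',b^{\pm1},c^{\pm1}],\qquad U_b:=R[a^{\pm1},b,b',c^{\pm1}],\qquad U_c:=R[a^{\pm1},b^{\pm1},c,c'],$$
and $U(a,b,c):=U_a\cap U_b\cap U_c$. This is the upper bound, in the sense of~\cite{BFZ05}, of the Markov quiver with one coefficient equal to $4$. The next proof is the usual coprimality argument for such rings.

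\begin{lemma}\label{lem:laurent}
$U(a,b,c)$ is contained in $L:=R[A^{\pm1},B^{\pm1},C^{\pm1}]$.
\end{lemma}

\begin{proof}
The ring $L$ contains $\theta$, and hence $a,b,c$, as well as $a'=\theta b-a$ and $b'=\theta a-b$. The element $a+4a'$ is the first entry of
$$(1+4J^2)(a,b)=J\Tb T^2(A,B)=\delta JT(A,B),$$
so it is divisible by $c=\delta C$ in $L$. Thus $c'=a(a+4a')/c-4c$ lies in $L$ too. It follows that
$$U(a,b,c)\subset L[1/bc]\cap L[1/ac]\cap L[1/ab],$$
and it suffices to show that no two of $a,b,c$ have a common zero on $\operatorname{Spec}L$.

At such a point all three would vanish, because $a^2+b^2+c^2=\theta ab$. We have
$$a-\lambda^{\pm1}b=(\lambda^{\pm1}+4\lambda^{\mp1})^2(A-\lambda^{\pm1}B),$$
and $\lambda+4\lambda^{-1}$ and $\lambda^{-1}+4\lambda$ cannot both be zero. So $C^2=q(A,B)=0$ at this point, which is impossible.
\end{proof}

Let $\Sigma:=\{a,\,b,\,c,\,\theta,\,1/C,\,A/C^2,\,B/C^2\}$. The group $G$ acts on each element of $\Sigma$ by signs.

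\begin{lemma}\label{lem:sigma}
We have $\Sigma\subset U(a,b,c)$. If a valuation $\mu$ of $\Kt$ is non-negative on $\Sigma$, then each non-trivial element of $G$ changes the sign of some $s\in\Sigma$ with $\mu(s)=0$.
\end{lemma}

\begin{proof}
Write $(a^*,b^*):=(A,B)/C^2=c^{-2}\Tb^2(a,b)$, and recall that $1/C=\delta/c$. Since $\theta=(a+a')/b=(b+b')/a$, the set $\Sigma$ lies in $U_a$ and in $U_b$. Now work modulo $c^2$ in $\C[a^{\pm1},b^{\pm1},c]$, which contains $\theta$. There $\theta\equiv a/b+b/a$, so $(a,b)$ is an eigenvector of $J$ with eigenvalue $b/a$. Hence
$$\delta\equiv\frac{(a^2+4b^2)(4a^2+b^2)}{a^2b^2},\qquad\Tb^2(a,b)\equiv\frac{(a^2+4b^2)^2}{a^2b^2}\,(a,b).$$
As $a^2+4b^2=cc'$, this shows that $\Sigma\subset U_c$.

An element of $G$ with $\varepsilon_3=-1$ changes the signs of both $c$ and $\theta$. One of these has value zero, because $c\cdot(1/C)-4\theta^2=9$. The remaining non-trivial element changes the signs of $a$ and $b$. Suppose that both have positive value. Then so do $c^2=q(a,b)$ and $\delta=c\cdot(1/C)$. Applying~\eqref{eq:norm} to $X=1+\Tb^2$ and to $X=\Tb^2$ gives
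$$\theta(ab^*+a^*b)-2(aa^*+bb^*)=\tr\Tb^2=25\theta^2-2\delta.$$
So $\mu(\theta)>0$ as well, contradicting $\delta-4\theta^2=9$.
\end{proof}

\begin{lemma}\label{lem:polytopes}
Let $f\in U(a,b,c)$ be $G$-invariant, and suppose that its Newton polytope $P$ in the chart of $(a,b,c)$ is Fano. Then its Newton polytope $Q$ in the chart of $(A,B,C)$ is a mutation of $P$.
\end{lemma}

\begin{proof}
Identify both lattices of exponents with $N$. Let $w\in M$ be the total degree in the first three variables. It is primitive, since it takes the values $2$ and $3$ on $a^2$ and $abc$. Let $F\subset w^\perp$ be the Newton polytope of $\theta^2$, which contains the origin. For a polytope $\Pi$, write $h_\Pi(u):=\min_\Pi u$.

Define $A_i$ from $(A,B)$ as in the proof of Lemma~\ref{lem:frame}. By the recurrence $A_{i-1}A_{i+1}=A_i^2+C^2$, the Laurent polynomials $A_{-1},\ldots,A_4$ have non-negative coefficients. Therefore $a=A_3+8A_1+16A_{-1}$ has the same Newton polytope as $A_3+2A_1+A_{-1}=\theta^2A$. Likewise $b$ and $c$ have the same Newton polytopes as $\theta^2B$ and $\theta^2C$. By Lemma~\ref{lem:lc_places}, the monomial valuation of weight $u\in M$ in the second chart is the monomial valuation of weight $u+h_F(u)w$ in the first. Hence $h_Q(u)=h_P(u+h_F(u)w)$, or equivalently
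\begin{equation}\label{eq:support}
h_P(u)=h_Q(u-h_F(u)w).
\end{equation}

For $j>0$, let $Q_j$ be the convex hull of the lattice points of $Q$ at height $w=-j$. By~\eqref{eq:support}, $Q_j+jF\subset P$. Comparing the linear pieces of the two sides shows that every vertex of $P$ at height $-j$ lies in $Q_j+jF$. These are the conditions for $P$ to admit a mutation by $(w,F)$. That mutation acts on the dual polytope by $u\mapsto u-h_F(u)w$~\cite[proof of Proposition~4]{ACGK12}, so by~\eqref{eq:support} the result is $Q$.
\end{proof}

%-------------------------------------------------------------------------------
\section{A Laurent polynomial with infinitely many twists}\label{sec:construction}
%-------------------------------------------------------------------------------
\subsection{Moving the frame}\label{subsec:moving}
%-------------------------------------------------------------------------------
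The monomials
$$\xi_1:=a^2bc,\qquad\xi_2:=ab^2c,\qquad\zeta:=a^2c$$
form a basis of the group of monomials in $a,b,c$, and $G$ multiplies them by $\varepsilon_1,\varepsilon_2,\varepsilon_3$ respectively. Define $\xi_i$ for all $i\in\Z$ by the Kronecker recurrence $\xi_{i-1}\xi_{i+1}=1+\xi_i^2$. As is well known (see for example~\cite{CZ06}), and immediate from the recurrence,
$$\omega:=\frac{1+\xi_i^2+\xi_{i+1}^2}{\xi_i\xi_{i+1}}=\frac{\xi_i+\xi_{i+2}}{\xi_{i+1}}$$
does not depend on $i$. Thus the ring $\cK:=R[\xi_i,\xi_{i+1},\omega,\zeta^{\pm1}]$ does not depend on $i$, and its elements are Laurent polynomials over $R$ in $\xi_i,\xi_{i+1},\zeta$ for every $i$. Put
$$\cA:=U(a,b,c)\cap\cK.$$

We now define frames $(a_k,b_k,c_k)$ for $k\geq1$, starting from $(a_1,b_1,c_1):=(a,b,c)$; the sequence $a_i$ of~\S\ref{sec:markov} will not be used again. The $k$th frame is a basis of the group of monomials in $\xi_k,\xi_{k+1},\zeta$. For such a monomial $m$, let $w_k(m)$ be the exponent of $\xi_k$. Put
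$$h_1:=1+\xi_2^2,\qquad h_k:=1+\xi_{k+1}^{-2}\quad(k\geq2).$$
The next frame is the image of $(a_k,b_k,c_k)$ under $m\mapsto mh_k^{-w_k(m)}$. This map fixes $\xi_{k+1}$ and $\zeta$. It sends $\xi_k$ to $\xi_3^{-1}$ if $k=1$, and to $\xi_{k+1}^2\xi_{k+2}^{-1}$ if $k\geq2$. By induction, the exponent vectors of $\xi_k$ and $\xi_{k+1}$ in the $k$th frame are $e_k$ and $e_{k+1}$, where
\begin{equation}\label{eq:exponents}
e_1=(2,1,1),\qquad e_k=(1,2,1)-(k-2)(3,3,2)\quad(k\geq2).
\end{equation}
In particular, $h_k-1$ is a monomial in $a_k,b_k,c_k$ with three positive exponents, and it has the same exponents in the next frame.

Let $\Lambda_k$ be the chart of $(a_k,b_k,c_k)$, and let $\Lambda_k'$ be the chart of its twist. The monomial $\xi_k\xi_{k+1}\zeta$ is invariant, so $w_k$ is surjective on $\Lambda_k$. Hence $\Lambda_{k+1}$ is the mutation of $\Lambda_k$ by $(w_k,h_k)$.

\begin{lemma}\label{lem:transport}
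For every $k\geq1$ we have $\cA\subset U(a_k,b_k,c_k)$. Consequently, if $f\in\cA^G$, then all $\Lambda_k$ and $\Lambda_k'$ are $f$-charts, and the $\Lambda_k$ lie in one component of $\cG(f)$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $U_a$ and $U_a^+$ be the rings defined by the $k$th and $(k+1)$st frames. These frames differ by powers of $h_k$, and $h_k\equiv1$ modulo $a_k$ in $\C[a_k,b_k,c_k]$. Therefore
$$b_{k+1}^2+c_{k+1}^2\equiv b_k^2+c_k^2\pmod{a_k}\qquad\text{in }U_a[1/h_k],$$
which gives $U_a^+\subset U_a[1/h_k]$. By symmetry, $U_a[1/h_k]=U_a^+[1/h_k]$.

An element of $\cA$ thus lies in $U_a^+[1/h_k]$. Since it belongs to $\cK$, it also lies in the Laurent ring $U_a^+[1/a_{k+1}]$. The elements $h_k$ and $a_{k+1}$ generate the unit ideal of $U_a^+$, so it lies in $U_a^+$. The same argument applies to $U_b$ and $U_c$. The last statement now follows from Lemma~\ref{lem:laurent}.
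\end{proof}

%-------------------------------------------------------------------------------
\subsection{Choosing the Laurent polynomial}\label{subsec:choosing}
%-------------------------------------------------------------------------------
We need an element $f\in\cA^G$ for which we can control every $f$-chart, including those we have not listed. Recall that $x=a^2/c^2$ and $y=b^2/c^2$.

\begin{lemma}\label{lem:S}
There is a finite set $S\subset\cA^G$ of Laurent polynomials with rational coefficients such that:
\begin{enumerate}
\item\label{item:S_basis} $S$ contains a basis of $\Lambda_1$;
\item\label{item:S_interior} the convex hull $P_S$ of the Newton polytopes, in $\Lambda_1$, of the elements of $S$ has the origin in its interior;
\item\label{item:S_even} if a divisor $E$ of $K$ has $\ord_Es\geq0$ for all $s\in S$, then $\ord_Ex$ and $\ord_Ey$ are even.
\end{enumerate}
\end{lemma}

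\begin{proof}
The element $\Phi:=(1+\xi_1^2)(1+\xi_2^2)=\xi_0\xi_1\xi_2\xi_3$ is a polynomial in $a,b,c$, and is divisible by $\xi_1\xi_2$ in $\cK$. So $\Phi^e\Sigma\subset\cA$ for some $e>0$, by Lemma~\ref{lem:sigma}. The set
$$\Sigma':=\Phi^e\Sigma\cup\{\xi_1,\ \xi_2,\ \zeta,\ \xi_1/\zeta,\ \xi_2^2/\zeta\}$$
is also contained in $\cA$, since $\xi_1/\zeta=b$ and $\xi_2^2/\zeta=b^4c$. Let $S$ consist of the squares of the elements of $\Sigma'$, together with $\xi_1\xi_2\zeta$ and the $z_i^{\pm1}$. It contains the basis $\xi_1^2,\xi_2^2,\xi_1\xi_2\zeta,z_4,\ldots,z_n$, which proves~\eqref{item:S_basis}.

For~\eqref{item:S_interior}, let $\mu$ be a monomial valuation in $a,b,c$ and the $z_i$ that is non-negative on $S$. We must show that it is trivial. We have $\mu(z_i)=0$ and $\mu(\xi_1),\mu(\xi_2)\geq0$. Hence $\mu(\Phi)=0$, and $\mu$ is non-negative on $\Sigma$. The monomial $1/c$ occurs in $1/C=\delta/c$, so $\mu(c)=0$. The monomial $c^2/ab$ occurs in $\theta$, so $\mu(a)=\mu(b)=0$.

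For~\eqref{item:S_even}, extend $\ord_E$ to a valuation $\mu$ of $\Kt$. It is non-negative on $\Sigma'$. We claim that each non-trivial element of $G$ changes the sign of some element of value zero. If $\mu(\Phi)=0$, this is Lemma~\ref{lem:sigma}. Otherwise $\mu(1+\xi_j^2)>0$ for some $j\in\{1,2\}$, so $\mu(\xi_j)=0$. Since $\zeta$, $\xi_1/\zeta$, and $\xi_2^2/\zeta$ lie in $\Sigma'$, we get $\mu(\zeta)=0$. Each non-trivial element of $G$ changes the sign of $\xi_j$ or of $\zeta$, which proves the claim.

It follows that the inertia group of $\mu$ is trivial, so $\mu$ has value group $\Z$. Thus $\ord_Ex=2\mu(a/c)$ and $\ord_Ey=2\mu(b/c)$ are even.
\end{proof}

\begin{prop}\label{prop:f}
There is an $f\in\cA^G$ with rational coefficients such that $\Newt f_{\Lambda_1}$ is Fano and
\begin{equation}\label{eq:dominates}
\ord_Es\geq\min\{0,\ord_Ef\}
\end{equation}
for all $s\in S$ and all divisors $E$ of $K$ with $\ord_E\Omega\leq0$.
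\end{prop}

\begin{proof}
Write $S=\{s_1,\ldots,s_r\}$. Choose $j\geq0$ such that the exponent $v_0\in N$ of $\varphi:=\xi_1^2\xi_2^{2j}\in\cA^G$ is not proportional to a vertex of $P_S$. Note that $v_0$ is primitive. We take
$$f:=\varphi\cdot F(s_1,\ldots,s_r),$$
where $F$ is a general polynomial of degree $d$ with rational coefficients, and $d$ is chosen below.

\smallskip\noindent\underline{The Newton polytope:} It equals $v_0+dP_S$, and contains the origin in its interior for large $d$. There are finitely many primes modulo which $v_0$ and some vertex of $P_S$ are linearly dependent. Let $d$ be divisible by all of them. A prime dividing a vertex $v_0+dv$ would be one of these primes, and would then divide $v_0$. Hence the vertices are primitive.

\smallskip\noindent\underline{The inequality:} Choose a smooth projective model $Y$ of $K$ on which $(1:s_1:\cdots:s_r)$ is a morphism, and let $H$ be the pull-back of the hyperplane at infinity. We may assume that the components $D_i$ of $H$, $\dv\varphi$, and $\dv\Omega$ together have simple normal crossings. Put $\beta:=\sum_i|\ord_{D_i}\varphi|$, which is independent of $F$, and require $d\geq2\beta+2$. We have
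$$\dv f=\dv\varphi+Z-dH,$$
where, by Bertini's theorem, $Z$ is smooth and $Z+\sum D_i$ has simple normal crossings.

A logarithmic top form has at most a simple pole along any divisor $E$ of $K$. Therefore
$$1+\ord_E\Omega\ \geq\ \ord_EZ+\sum_i(1+\ord_{D_i}\Omega)\ord_ED_i,$$
and every term on the right is non-negative. Suppose that $\ord_E\Omega\leq0$. Then $\ord_EZ\leq1$, and $\ord_ED_i\leq1$ unless $D_i$ is a pole of $\Omega$. If $D_i$ is a pole of $\Omega$, then it is a component of $H$, by Lemmas~\ref{lem:lc_places} and~\ref{lem:S}\eqref{item:S_interior}. In that case $\ord_ED_i\leq\ord_EH$. Hence
$$\ord_Ef\leq\beta(1+\ord_EH)+1-d\ord_EH.$$
If $\ord_EH\geq1$, the right-hand side is at most $-\ord_EH$. Since $\ord_Es\geq-\ord_EH$ for all $s\in S$, inequality~\eqref{eq:dominates} holds whether $\ord_EH$ is positive or zero.
\end{proof}

\begin{cor}\label{cor:all_charts}
Let $f$ be as in Proposition~\ref{prop:f}, and let $\Lambda$ be any $f$-chart. Then:
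\begin{enumerate}
\item\label{item:all_support} every $s\in S$ lies in $\C[\Lambda]$ and is supported on $\Newt f_\Lambda$;
\item\label{item:all_even} each of $x$ and $y$ is the product of an element of $\Lambda$ and a square in $K$.
\end{enumerate}
\end{cor}

\begin{proof}
A prime divisor $E$ of the torus of $\Lambda$ has $\ord_E\Omega=0$ and $\ord_Ef\geq0$. By~\eqref{eq:dominates}, $S\subset\C[\Lambda]$. By Lemma~\ref{lem:S}\eqref{item:S_even}, $x$ and $y$ have even order along every such $E$, and~\eqref{item:all_even} follows by unique factorisation.

Now let $E$ be a divisor that is monomial for $\Lambda$. By Lemma~\ref{lem:lc_places} it is monomial for $\Lambda_1$, so $\ord_Ef<0$. By~\eqref{eq:dominates}, $\ord_Es\geq\ord_Ef$. This gives the inclusion of Newton polytopes in~\eqref{item:all_support}.
\end{proof}

%-------------------------------------------------------------------------------
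\section{Unboundedness of minimal Laurent polynomials}\label{sec:proof}
%-------------------------------------------------------------------------------
Fix $f$ as in Proposition~\ref{prop:f}, and define
$$f_k:=f_{\Lambda_k'}\qquad(k\geq1).$$
These are Laurent polynomials by Lemma~\ref{lem:transport}. They have rational coefficients, because all our changes of variables are defined over $\Q$.

Choose $\alpha_4,\ldots,\alpha_n\in\R$ such that $1,\alpha_4,\ldots,\alpha_n$ are linearly independent over $\Q$. Let $\nu_k$ be the valuation of $K$ that is monomial for $\Lambda_k$, with weight $-1$ on each of $a_k,b_k,c_k$ and weight $\alpha_i$ on $z_i$. Its value group is isomorphic to $\Z^{n-2}$. An invariant monomial has three exponents of the same parity in $a_k,b_k,c_k$. So the monomials of value zero are generated, modulo constants, by
$$x_k:=a_k^2/c_k^2\qquad\text{and}\qquad y_k:=b_k^2/c_k^2.$$
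Thus $(\nu_k,x_k,y_k)$ is as in~\S\ref{subsec:adapted}. We call a chart \emph{$k$-adapted} if it is adapted to this triple.

The ratios $x_k/x$ and $y_k/y$ are products of even powers of $h_1,\ldots,h_{k-1}$, and hence are squares in $K$. By Corollary~\ref{cor:all_charts}\eqref{item:all_even}, every $f$-chart is even with respect to $(x_k,y_k)$. So Corollary~\ref{cor:component} applies for every $k$.

\begin{lemma}\label{lem:separate}
The chart $\Lambda_1$ is $k$-adapted for every $k$. If $\Lambda$ lies in the component of $\Lambda_k'$ in $\cG(f)$, then $\nu_k$ is monomial for $\Lambda$, but $\Lambda$ is not $k$-adapted.
\end{lemma}

\begin{proof}
The chart $\Lambda_k$ is $k$-adapted, because $x_k,y_k\in\Gamma$. It lies in the same component as $\Lambda_1$.

The three members of the twist $(A_k,B_k,C_k)$ are homogeneous of degree one in $a_k,b_k,c_k$. They are therefore their own initial forms, and $\nu_k$ is monomial for $\Lambda_k'$. By Lemma~\ref{lem:monomial} it is monomial for $\Lambda$. The monomial $A_k^2/C_k^2\in\Lambda_k'$ has value zero, and by~\eqref{eq:twist} its residue is
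$$x_k\left(\frac{(x_k+4y_k)^2+2x_k+17y_k+1}{4(1+x_k+y_k)^2+9x_ky_k}\right)^2.$$
The quadratic in the denominator defines a smooth conic, so it is irreducible. It does not divide the numerator, and its reduction modulo $3$ is $(1+x_k+y_k)^2$. Hence the residue is not in $\Gamma$. So $\Lambda_k'$ is not $k$-adapted, and neither is $\Lambda$.
\end{proof}

This separates each $\Lambda_k'$ from $\Lambda_1$. To separate the twists from one another, we need the valuations $\nu_k$ to vary. Let $N_k\subset\Lambda_1/\C^\times$ be the kernel of $\nu_k$, a saturated sublattice of rank two.

\begin{lemma}\label{lem:distinct}
Each sublattice occurs as $N_k$ for only finitely many $k$.
\end{lemma}

\begin{proof}
On the invariant monomials in $a,b,c$, the valuation $\nu_k$ is a homomorphism onto $\Z$ with kernel $N_k$. So $N_k$ determines this homomorphism up to sign. Since $\nu_k$ is monomial for $\Lambda_1$, it suffices to show that the $\nu_k$ with $k\geq3$ are distinct. By~\eqref{eq:exponents}, $\nu_k$ gives $\xi_k$ and $\xi_{k+1}$ the positive weights $8k-20$ and $8k-12$. The formula for $\omega$ with $i=k$ then shows that the fixed element $\omega^2\in K$ has $\nu_k(\omega^2)=-32(k-2)$.
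\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~\eqref{item:birational} holds by construction. The polytope $\Newt f_{\Lambda_1}$ is Fano, and mutations preserve this property~\cite[Proposition~2]{ACGK12}. So the polytopes $\Newt f_{\Lambda_k}$ are mutation-equivalent Fano polytopes. By Lemmas~\ref{lem:polytopes} and~\ref{lem:transport}, $\Newt f_k$ is a mutation of $\Newt f_{\Lambda_k}$. This proves~\eqref{item:polytopes}.

By~\cite{LZ91}, part~\eqref{item:unbounded} reduces to the following claim: for a fixed Fano polytope $Q$, only finitely many $f_k$ are mutation-equivalent to a Laurent polynomial with Newton polytope $Q$.

Let $k$ be such an index. The component of $\Lambda_k'$ then contains a chart $\Lambda$ with a basis $t_1,\ldots,t_n$ in which $f$ has Newton polytope $Q$. By Corollary~\ref{cor:all_charts}\eqref{item:all_support}, the basis of $\Lambda_1$ contained in $S$ consists of Laurent polynomials in the $t_i$ supported on $Q$. These define a birational self-map of $\Proj^n$ whose degree $e$ is bounded in terms of $Q$. Its inverse has degree at most $e^{n-1}$~\cite[Theorem~1.5]{BCW82}. Hence there is a finite set $\Delta\subset\Lambda_1/\C^\times$, depending on $Q$ but not on $k$, such that each $t_i$ is a ratio of two elements of $\C[\Lambda_1]$ supported on $\Delta$.

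Suppose that $N_k$ does not contain two linearly independent differences of elements of $\Delta$. Then every non-zero element of $\C[\Lambda_1]$ supported on $\Delta$ is thin with respect to $\nu_k$. The chart $\Lambda_1$ is even and $k$-adapted. So by Proposition~\ref{prop:adapted}\eqref{item:thin}, every element of $\Lambda$ of value zero has residue in $\Gamma$. Since $\nu_k$ is monomial for $\Lambda$, this says that $\Lambda$ is $k$-adapted, contrary to Lemma~\ref{lem:separate}.

Thus $N_k$ is the saturation of the lattice spanned by two differences of elements of $\Delta$. There are finitely many such lattices, and so by Lemma~\ref{lem:distinct} there are finitely many such $k$.
\end{proof}

The least volume of $\Newt f_\Lambda$ over a component of $\cG(f)$ is unchanged by birational maps preserving $f$ and $\pm\Omega$. Corollary~\ref{cor:graph} therefore follows from Theorem~\ref{thm:main}\eqref{item:unbounded}, as does Corollary~\ref{cor:minimal}.

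%-------------------------------------------------------------------------------
\end{document}
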